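\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
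\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\De}{\Delta}
\newcommand{\oo}{\mathbb{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\did}{\mathbf{d}}
\newcommand{\die}{\mathbf{e}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\st}{\circledast}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\tge}{\trianglerighteq}
\newcommand{\hb}{\overline{h}}
\newcommand{\pH}{{}^{p}\!H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\soc}{soc}

\title{Subrepresentations of parabolic induction and stable generic extensions in type $A$}
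\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We exhibit an irreducible subrepresentation of the parabolic induction of any two irreducible representations of $p$-adic general linear groups. Its multisegment is obtained by forming the generic extension of large multiples of the two given multisegments in Lusztig's characteristic variety, and then dividing. No rigidity assumption is made. This proves the subrepresentation conjecture of Lapid and M\'inguez up to saturation. In particular, the conjecture holds as stated for all sufficiently large multiples of every pair of multisegments.
\end{abstract}

\section{Introduction}

Irreducible representations of general linear groups over a non-archimedean local field $F$ are parametrized by multisegments \cite{Zel}. The parametrization does not say which irreducible representations embed in the parabolic induction of two given ones. It singles out one subquotient, labelled by the sum of the two multisegments, but this subquotient need be neither a subrepresentation nor a quotient. Lapid and M\'inguez predicted that a subrepresentation can always be read off from the geometry of modules over the preprojective algebra. In this paper we prove a stabilized form of their prediction for all pairs of irreducible representations.

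We first fix some notation. The problem reduces at once to a single cuspidal line, so we fix a cuspidal representation $\rho$ and write $\Z(\fm)$ for the irreducible representation attached to $\rho$ and a multisegment $\fm$. The same multisegment labels an irreducible component $C(\fm)$ of Lusztig's characteristic variety, that is, of the variety of modules over the preprojective algebra $\Pi$ of type $A$ \cite{Lus91}. Aizenbud and Lapid \cite{AL} showed that the middle terms of the exact sequences
\[0\to y\to z\to x\to 0,\qquad (x,y)\in C(\fm)\times C(\fn)\text{ generic},\]
are dense in an irreducible component. We denote this component by $C(\fm*\fn)$.

\begin{conjecture}[{\cite[Conjecture 5.1]{LM25}}]\label{C:LM}
For all multisegments $\fm,\fn$, the representation $\Z(\fm*\fn)$ embeds in $\Z(\fm)\times\Z(\fn)$.
\end{conjecture}

Subrepresentations are produced by the standard intertwining operator
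\[\Z(\fn)\lvert\det\rvert^s\times \Z(\fm)\longrightarrow \Z(\fm)\times\Z(\fn)\lvert\det\rvert^s.\]
Let $\Lambda(\fm,\fn)$ be the order of its pole at $s=0$, and let $I(\fm,\fn)\subseteq\Z(\fm)\times\Z(\fn)$ be the image of its leading coefficient. Let $h(\fm,\fn)$ be the dimension of $\Hom_\Pi(y,x)$ for generic $(x,y)\in C(\fm)\times C(\fn)$. Droschl proposed the following companion to Conjecture~\ref{C:LM}.

\begin{conjecture}[{\cite{Dr25}}]\label{C:Dr}
For all multisegments $\fm,\fn$ we have $\Lambda(\fm,\fn)=h(\fm,\fn)$.
\end{conjecture}

Both conjectures were first proved when one of the multisegments is balanced \cite{LM25}, \cite{Dr25}. Lapid and M\'inguez \cite{LM26} then proved Conjecture~\ref{C:LM} when one of the components is rigid and its multisegment is multiplicity free. Droschl \cite{Dr26b} has proved both conjectures whenever one of the components is rigid. For arbitrary pairs he showed in \cite{Dr26a} that $I(\fm,\fn)$ is semisimple and that $\Lambda\le h$, with equality if the generic $\Ext^1_\Pi$ vanishes. The proofs in the rigid case use that the socle of the induced representation is irreducible. Without rigidity this fails, as Leclerc's example shows \cite{Lec}.

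Our results are stated in terms of stable versions of $h$ and $*$. We show in Proposition~\ref{P:stab} that there are an integer $\hb(\fm,\fn)$ and a multisegment $\fm\st\fn$ such that
\[h(k\fm,k\fn)=k^2\,\hb(\fm,\fn),\qquad (k\fm)*(k\fn)=k\,(\fm\st\fn)\qquad\text{for all sufficiently large }k.\]
We call $\fm\st\fn$ the \emph{stable generic extension}. We write $\fp\tle\fq$ if every segment is contained in at least as many segments of $\fq$ as of $\fp$. The main theorem is the following.

\begin{mainthm}\label{T:main}
Let $\fm,\fn$ be arbitrary multisegments.
\begin{enumerate}
\item The representation $\Z(\fm\st\fn)$ embeds in $\Z(\fm)\times\Z(\fn)$.
\item It occurs exactly once in $I(\fm,\fn)$, and every constituent $\Z(\fp)$ of $I(\fm,\fn)$ satisfies $\fp\tge\fm\st\fn$.
\item We have $\Lambda(\fm,\fn)=\hb(\fm,\fn)$.
\end{enumerate}
\end{mainthm}

Call the pair $(\fm,\fn)$ \emph{stable} if $h(\fm,\fn)=\hb(\fm,\fn)$ and $\fm*\fn=\fm\st\fn$.

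\begin{maincor}\label{C:main}
Conjectures~\ref{C:LM} and~\ref{C:Dr} hold for every stable pair. In particular, for all $\fm,\fn$ they hold for $(k\fm,k\fn)$ as soon as $k$ is large enough.
\end{maincor}

We know of no unstable pair, but we do not prove that every pair is stable. In this respect we fall short of the two conjectures as stated. What remains is a saturation property of generic ranks of explicit matrices, in which representations no longer appear. For the analogous questions about quivers with potential see the work of Fei \cite{Fei}.

The proof has three steps. First we consider pairs whose family of extensions does not degenerate along any divisor, which we call \emph{clean}. For a clean pair the generic extensions form a simply connected variety, and a computation with vanishing cycles proves both conjectures. This step rests on the geometric description of intertwining operators in \cite{Dr26a}. It is close to the argument of \cite[\S4.2]{Dr26b}, where an open orbit plays the role of the simply connected variety. The new observation, proved in Section~\ref{S:hom}, is that clean pairs occur in a dense set of directions.

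Secondly, a congruence modulo a large prime $p$ compares the intertwining operators for $(\fm,\fn)$ and $(p\fm,p\fn)$. It bounds the pole and the constituents of $I(\fm,\fn)$ in terms of $\hb$ and $\st$. The congruence is an elementary analogue of Smith theory, \emph{cf.} \cite{Tre}.

Finally, we approximate $(k\fm,k\fn)$ by a clean pair. Up to a small error, the intertwining operator of that pair is induced by a product of $k^2$ copies of the operator for $(\fm,\fn)$. If $\Z(\fm\st\fn)$ were missing from $I(\fm,\fn)$, this product would vanish to too high an order.

\section{Homological algebra}\label{S:hom}

Fix $N\ge1$ and let $\Sigma$ be the set of segments contained in $[1,N]$. From now on a multisegment is an element of $\NN^\Sigma\subseteq\RR^\Sigma$. For $\De\in\Sigma$ let $V_\De$ be the graded space with one basis vector in each degree $i\in\De$. It carries the endomorphism of degree $1$ that sends each basis vector to the next and the last one to $0$. Put
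\[V_\fm=\bigoplus_{\De}V_\De\otimes\C^{\fm(\De)},\qquad \lvert\fm\rvert=\dim V_\fm,\]
and let $S_\fm$ be the resulting endomorphism of $V_\fm$. Its orbit under graded automorphisms is denoted by $\oo_\fm$. The elements of $\oo_\fm$ are said to have \emph{type} $\fm$.

Let $r_{[a,b]}(\fm)$ be the number of segments of $\fm$ containing $[a,b]$. This is the rank of $S_\fm^{b-a}$ on the part of degree $a$. The map $r=(r_\De)_\De$ is an automorphism of $\ZZ^\Sigma$, and $\fp\tle\fq$ means $r(\fp)\le r(\fq)$. If $\oo_\fp\subseteq\overline{\oo_\fq}$, then $\fp\tle\fq$. We put $\ell=\sum_\De r_\De$. This function is additive, non-negative and strictly increasing for $\tle$.

\subsection{Generic extensions}

A $\Pi$-module is a graded space with commuting endomorphisms $S$ and $T$ of degrees $1$ and $-1$. Let $Y_\fm$ be the vector space of $\Pi$-modules $x=(S_\fm,T_x)$ on $V_\fm$. The trace pairing identifies it with the conormal space to $\oo_\fm$ at $S_\fm$. The conjugates of $Y_\fm$ are dense in $C(\fm)$.

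Let $\fm,\fn$ have dimension vectors $\did,\die$, and put $\langle\fm,\fn\rangle=\sum_i(\did_i\die_i-\did_i\die_{i+1})$. We decompose the space $E$ of endomorphisms of degree $1$ of $V_\fn\oplus V_\fm$ as
\[E=E_0\oplus E_+\oplus E_-.\]
Here $E_0$ is block diagonal, $E_+$ consists of the maps $V_\fm\to V_\fn$, and $E_-$ of the maps $V_\fn\to V_\fm$. Put $Y=Y_\fm\times Y_\fn$. Let $U=U(\fm,\fn)\subseteq Y$ be the dense open set of pairs $(x,y)$ with $\dim\Hom_\Pi(y,x)=h(\fm,\fn)$. Let $\cK=\cK(\fm,\fn)$ be the scheme of $\Pi$-modules of the form
\[S=\begin{pmatrix}S_\fn&w\\0&S_\fm\end{pmatrix},\qquad T=\begin{pmatrix}T_y&\xi\\0&T_x\end{pmatrix},\qquad (x,y)\in U,\quad (w,\xi)\in E_+\times E_-^*.\]
The equation $ST=TS$ says that
\begin{equation}\label{E:cocycle}
\tr\big((fS_\fn-S_\fm f)\xi\big)+\tr\big((T_xf-fT_y)w\big)=0
\end{equation}
for all $f\colon V_\fn\to V_\fm$ of degree $0$. This linear condition on $(w,\xi)$ is trivial exactly when $f\in\Hom_\Pi(y,x)$. Hence the projection $q\colon\cK\to U$ is a vector bundle of rank
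\begin{equation}\label{E:rank}
\kappa=\dim E_-+h(\fm,\fn)-\langle\fm,\fn\rangle.
\end{equation}

By \cite[Theorem 3.1]{AL}, the conjugates of $\cK$ are dense in the component $C(\fm*\fn)$. In particular, $S$ has type $\fm*\fn$ on a dense open subset $\cK^\circ\subseteq\cK$, and it has type $\tle\fm*\fn$ everywhere on $\cK$.

\begin{lemma}\label{L:sum}
The function $h$ is subadditive in each variable. Let $\fm=\sum_i\fm_i$ and $\fn=\sum_i\fn_i$, and assume that $h(\fm,\fn)=\sum_{i,j}h(\fm_i,\fn_j)$. Then $\bigoplus_iz_i\in\cK(\fm,\fn)$ for generic $(z_i)\in\prod_i\cK(\fm_i,\fn_i)$. Consequently
\[\fm*\fn\tge\sum_i\fm_i*\fn_i.\]
\end{lemma}
\begin{proof}
This follows because $\Hom_\Pi$ is biadditive and $h$ is the minimum of its dimension.
\end{proof}

\subsection{Stabilization}

The next lemma plays the role of the regularity lemma for blow-ups of matrix spaces \cite{IQS}.

\begin{lemma}\label{L:div}
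Let $\gl_k\times\gl_l$ act on a smooth irreducible variety with a fixed point, the centre acting trivially. Let $\mathcal F$ be an equivariant coherent sheaf on which the centre of each factor acts with a single weight, equal to $1$ or $-1$. Then $kl$ divides the generic rank of $\mathcal F$.
\end{lemma}
\begin{proof}
The rank is the alternating sum of the dimensions of the spaces $\mathrm{Tor}_i(\mathcal F,\C)$ at the fixed point. These are representations of $\gl_k\times\gl_l$ with the given central weights. The scalar $e^{2\pi \sqrt{-1}/k}$ is a commutator in $\gl_k$. Taking determinants, we see that a representation of $\gl_k$ of central weight $\pm1$ has dimension divisible by $k$. The claim follows, since the irreducible representations of a product are tensor products.
\end{proof}

The same proof applies to a single group $\gl_k$.

\begin{prop}\label{P:stab}
For all $\fm,\fn$ there are an integer $\hb(\fm,\fn)\ge0$ and a multisegment $\fm\st\fn$ such that, for all sufficiently large $k$ and $l$,
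\[h(k\fm,l\fn)=kl\,\hb(\fm,\fn),\qquad (k\fm)*(k\fn)=k\,(\fm\st\fn).\]
\end{prop}
\begin{proof}
We have $V_{k\fm}=V_\fm\otimes\C^k$, so $\gl_k\times\gl_l$ acts linearly on $Y_{k\fm}\times Y_{l\fn}$. Apply Lemma~\ref{L:div} to the kernel of the bundle map
\[f\mapsto(fS_{l\fn}-S_{k\fm}f,\ T_xf-fT_y).\]
It shows that $h(k\fm,l\fn)/kl$ is an integer. Let $\hb$ be the least of these integers, attained at $(k_0,l_0)$. Division with remainder by $k_0$ and $l_0$, together with subadditivity, gives $h(k\fm,l\fn)\le kl\,\hb+O(k+l)$. By integrality there is a $k_1$ such that $h(k\fm,l\fn)=kl\,\hb$ for all $k,l\ge k_1$.

Fix $\De\in\Sigma$ and put $u_k=r_\De(k\fm*k\fn)$ for $k\ge k_1$. This sequence is $O(k)$, and it is superadditive by Lemma~\ref{L:sum}. Hence $u_k/k$ converges to its supremum $u$.

Let $k\ge k_1$ and $j\ge1$. The group $\gl_j$ acts on the smooth variety $\cK(jk\fm,jk\fn)$. For $z\in\cK(k\fm,k\fn)$, the module $z\otimes\C^j$ belongs to this variety, because $h(jk\fm,jk\fn)=j^2h(k\fm,k\fn)$. It is a fixed point. Lemma~\ref{L:div}, applied to the image of the relevant power of $S$, shows that $j$ divides $u_{jk}$. Since $u_{jk}/j\to ku$, we find that $ku\in\ZZ$ and that $u_{jk}=jku$ for all large $j$.

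Apply this to $k_1$ and $k_1+1$. We obtain $u\in\ZZ$. Moreover, every large $k$ is of the form $jk_1+j'(k_1+1)$ with $j$ and $j'$ large. Superadditivity gives $u_k\ge ku$, and so $u_k=ku$. Since $r$ is an automorphism of $\ZZ^\Sigma$, the proposition follows.
\end{proof}

It follows from the proposition that $\hb$ is homogeneous and subadditive in each variable, that $\hb\le h$, and that $(k\fm)\st(k\fn)=k(\fm\st\fn)$. Every sufficiently large multiple of a pair is stable.

\subsection{Clean pairs}

We call $(\fm,\fn)$ \emph{clean} if $Y\setminus U$ has codimension at least $2$ in $Y$, and $\cK\setminus\cK^\circ$ has codimension at least $2$ in $\cK$. We shall find clean pairs in regions where $\hb$ is bilinear and $\st$ is linear.

By a \emph{cone} we mean a non-empty open convex cone. A function $f\colon\Omega\cap\ZZ^n\to\ZZ$ on the lattice points of a cone $\Omega$ is \emph{sublinear} if it is subadditive and $f(kp)=kf(p)$ for all $k\ge1$. The following lemma is the familiar argument for the polyhedrality of integral norms, \emph{cf.} \cite{Thu}.

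\begin{lemma}\label{L:lin}
Let $f$ be sublinear on $\Omega\subseteq\RR^n$.
\begin{enumerate}
\item For $p,v\in\Omega\cap\ZZ^n$, the sequence $f(kp+v)-kf(p)$ is non-increasing and eventually constant.
\item There is a basis $p_1,\dots,p_n\in\Omega\cap\ZZ^n$ of $\RR^n$ such that $f$ is linear on the lattice points that are non-negative combinations of the $p_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sequence in (1) consists of integers and is non-increasing by subadditivity. Choose $c\in\NN$ with $cp-v\in\Omega$. Then $(k+c)f(p)\le f(kp+v)+f(cp-v)$, so the sequence is bounded below.

Call $p_1,\dots,p_j$ additive if $f(\sum p_i)=\sum f(p_i)$. In that case $f(\sum a_ip_i)=\sum a_if(p_i)$ for all $a_i\in\NN$, not all zero. To see this, apply subadditivity to $a\sum p_i=\sum a_ip_i+\sum(a-a_i)p_i$ with $a$ large. Now let $p_1,\dots,p_j$ be additive and linearly independent, with $1\le j<n$. Put $p=\sum p_i$ and choose $v\in\Omega\cap\ZZ^n$ outside their span. By (1), adjoining $p_{j+1}=kp+v$ with $k$ large gives an additive family again.
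\end{proof}

\begin{lemma}\label{L:bilin}
Any two cones $\Omega,\Omega'\subseteq\RR_{>0}^\Sigma$ can be shrunk so that $\hb$ is bilinear on $\Omega\times\Omega'$.
\end{lemma}
\begin{proof}
Shrinking $\Omega$ at each step, we construct linearly independent multisegments $\fn_1,\dots,\fn_j\in\Omega'$ with two properties. Each function $\hb(-,\fn_i)$ is linear on $\Omega$, and the sum of these functions is $\hb(-,\fn)$, where $\fn=\sum\fn_i$. For $j=\lvert\Sigma\rvert$ this proves the lemma, by the remark on additive families above. The case $j=1$ is Lemma~\ref{L:lin}(2).

For the inductive step choose a multisegment $\fq\in\Omega'$ outside the span of the $\fn_i$, and put
\[f_k=\hb(-,k\fn+\fq)-k\,\hb(-,\fn).\]
These functions are sublinear on $\Omega$. By Lemma~\ref{L:lin}(1) they decrease to a sublinear function $f$. Choose a basis for $f$ as in Lemma~\ref{L:lin}(2), and choose $k$ such that $f_k=f$ on this basis. On the cone spanned by the basis we have $f\le f_{k+1}\le f_k\le f$. We may therefore replace $\Omega$ by this cone and take $\fn_{j+1}=k\fn+\fq$.
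\end{proof}

\begin{prop}\label{P:clean}
Let $B,B'\subseteq\RR_{>0}^\Sigma$ be non-empty open convex sets. There is a rational point $p\in B\times B'$ such that the pair $kp$ is clean for all sufficiently divisible $k$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{L:bilin} to the cones over $B$ and $B'$, and intersect $B$ and $B'$ with the resulting cones. By Lemma~\ref{L:sum}, applied to large multiples, the function $(\fm,\fn)\mapsto-\ell(\fm\st\fn)$ is then sublinear on the cone over $B\times B'$. Choose a basis $(p_i)$ of $\RR^\Sigma\times\RR^\Sigma$ for this function as in Lemma~\ref{L:lin}(2). Some rational multiple of $\sum p_i$ lies in $B\times B'$. It thus suffices to show that $(\fm,\fn)=k\sum p_i$ is clean for all large $k$.

Write $kp_i=(\fm_i,\fn_i)$. For large $k$ we have
\[h(\fm,\fn)=\sum_{i,j}h(\fm_i,\fn_j),\qquad \ell(\fm*\fn)=\sum_i\ell(\fm_i*\fn_i).\]
By Lemma~\ref{L:sum}, $\cK^\circ$ therefore contains a direct sum $z=\bigoplus_iz_i$ with $z_i\in\cK(\fm_i,\fn_i)$.

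The connected group
\[A=\prod_\De\gl_{\fm(\De)}\times\prod_\De\gl_{\fn(\De)}\]
acts on $Y$ and on $\cK$, and it preserves $U$ and $\cK^\circ$. Its characters are products of powers of determinants, and we regard them as elements $\chi\in\ZZ^\Sigma\times\ZZ^\Sigma$. The cocharacter of $A$ that rescales the summand $z_i$ fixes $z$, and its pairing with $\chi$ is $k\,\chi\cdot p_i$. The $p_i$ form a basis. Hence a semi-invariant function on $\cK$ that does not vanish at $z$ is invariant. The same holds for a semi-invariant function on $Y$ that does not vanish at $q(z)$.

Invariant polynomials on $Y$ are constant. Indeed, a non-zero map $V_{[a,b]}\to V_{[a',b']}$ of degree $-1$ commuting with $S$ exists only if $a'<a$. So the cocharacter of $A$ acting on all copies of $V_{[a,b]}$ by $t^{-a}$ contracts $Y$ to the origin.

Suppose that $Y\setminus U$ contains an irreducible divisor. Its equation is a semi-invariant that does not vanish at $q(z)$. It is therefore constant, which is absurd. So $Y\setminus U$ has codimension at least $2$.

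It follows that $U$, and hence the vector bundle $\cK$, has trivial Picard group and only constant units. An irreducible divisor in $\cK\setminus\cK^\circ$ would thus be the zero set of a semi-invariant function on $\cK$. This function does not vanish at $z$, so it is invariant. The scalars on $V_\fn$ lie in $A$ and dilate the fibres of $q$. So the function descends to $U$, extends to $Y$, and is constant. This is again absurd.
\end{proof}

\subsection{Approximation by clean pairs}

We do not claim that $\st$ is continuous, and for this reason we perturb only in particular directions. For $\De\in\Sigma$, let $\fa_\De$ be the sum of $\De$ and all its translates to the right inside $[1,N]$. Let $\fb_\De$ be the sum of $\De$ and all its translates to the left. Each of the families $(\fa_\De)_\De$ and $(\fb_\De)_\De$ is a basis of $\ZZ^\Sigma$.

\begin{lemma}\label{L:pert}
Let $\fa$ be a sum of multisegments $\fa_\De$, and let $\fb$ be a sum of multisegments $\fb_\De$. Then for all $\fm,\fn$,
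\[h(\fm+\fa,\fn+\fb)\ge h(\fm,\fn),\qquad \ell\big((\fm+\fa)*(\fn+\fb)\big)\le\ell(\fm*\fn)+\lvert\Sigma\rvert\,(\lvert\fa\rvert+\lvert\fb\rvert).\]
\end{lemma}
\begin{proof}
We first show that $\fn*\fb=\fn+\fb$. For $(x,y)\in Y_\fn\times Y_\fb$ consider the map $f\mapsto T_xf-fT_y$. It sends maps $V_\fb\to V_\fn$ of degree $0$ commuting with $S$ to maps of degree $-1$ commuting with $S$. We claim that it is surjective for some $y$ and all $x$.

We may assume that $\fb=\De_0+\dots+\De_m$, where $\De_{j+1}$ is the translate of $\De_j$ one step to the left and $\De_m$ begins at $1$. Let $T_y$ map $V_{\De_j}$ isomorphically onto $V_{\De_{j+1}}$ for $j<m$, and let it kill $V_{\De_m}$. Given $g$ of degree $-1$, put $f=0$ on $V_{\De_0}$. The equation $fT_y=T_xf-g$ on $V_{\De_j}$ then defines $f$ on $V_{\De_{j+1}}$. On $V_{\De_m}$ both sides vanish, since this space is generated under $S$ in degree $1$ and $V_\fn$ is zero in degree $0$. This proves the claim.

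Surjectivity is an open condition. By \eqref{E:cocycle}, at a generic point of $\cK(\fn,\fb)$ the block $w$ is orthogonal to all maps of degree $-1$ commuting with $S$. Equivalently, $w=S_\fb u-uS_\fn$ for some $u$ of degree $0$, so $S$ has type $\fn+\fb$. Thus $\fn*\fb=\fn+\fb$. Passing to dual spaces and reversing the grading gives $\fa*\fm=\fa+\fm$.

Now let $(x',y')$ be a generic point of $\cK(\fa,\fm)\times\cK(\fn,\fb)$. Up to isomorphism, it is a generic point of $C(\fm+\fa)\times C(\fn+\fb)$. The given submodule $x$ of $x'$ and the given quotient $y$ of $y'$ satisfy $(x,y)\in U(\fm,\fn)$. The inclusion $\Hom_\Pi(y,x)\subseteq\Hom_\Pi(y',x')$ gives the first inequality. Every extension of $x'$ by $y'$ has an extension of $x$ by $y$ as a subquotient. The dimensions of the two extensions differ by $\lvert\fa\rvert+\lvert\fb\rvert$, so each rank $r_\De$ differs by at most this amount. This gives the second inequality.
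\end{proof}

\begin{corollary}\label{C:approx}
Let $\fm,\fn$ be multisegments and let $\epsilon>0$. For arbitrarily large $k$ there is a clean pair $(\fm',\fn')=(k\fm+\fa,k\fn+\fb)$, where $\fa,\fb$ are multisegments, such that
\[\lvert\fa\rvert,\lvert\fb\rvert\le\epsilon k,\qquad h(\fm',\fn')\ge k^2\,\hb(\fm,\fn),\qquad \ell(\fm'*\fn')\le k\big(\ell(\fm\st\fn)+\epsilon\big).\]
\end{corollary}
\begin{proof}
For small $\eta>0$, apply Proposition~\ref{P:clean} to
\[B=\Big\{\fm+\sum_\De t_\De\fa_\De:0<t_\De<\eta\Big\},\qquad B'=\Big\{\fn+\sum_\De t_\De\fb_\De:0<t_\De<\eta\Big\}.\]
Take $k$ so large and divisible that $(k\fm,k\fn)$ is stable and all the coefficients $kt_\De$ are integers. Then apply Lemma~\ref{L:pert} to $(k\fm,k\fn)$.
\end{proof}

\section{Representation theory}\label{S:rep}

This section collects the known results that we use. By \cite[\S\S7--8]{Zel}, $\Z(\fm+\fn)$ is a subquotient of $\Z(\fm)\times\Z(\fn)$. Every irreducible subquotient $\Z(\fp)$ of this product satisfies $\fp\tge\fm+\fn$, and hence
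\begin{equation}\label{E:zel}
\ell(\fp)\ge\ell(\fm)+\ell(\fn).
\end{equation}

\subsection{Families and Jacquet modules}

For a representation $\sigma$ of finite length, let $\sigma_s$ be $\sigma\otimes\C[[s]]$ twisted by $\lvert\det\rvert^s$. Products of such families are formed over $\C[[s]]$. For $\pi,\sigma$ of finite length, the Laurent expansion of the standard intertwining operator is a map
\[M_{\pi,\sigma}(s)\colon\sigma_s\times\pi\longrightarrow(\pi\times\sigma_s)[s^{-1}].\]
It has the following properties, see \cite[\S IV]{Wal} and \cite[\S7]{Dat}.
\begin{enumerate}
\item[(I1)] It is functorial in $\pi$ and $\sigma$.
\item[(I2)] Let $\pi=\pi_1\times\dots\times\pi_a$ and $\sigma=\sigma_1\times\dots\times\sigma_b$. Up to a non-zero constant, $M_{\pi,\sigma}(s)$ is the composite of the operators induced by the $M_{\pi_i,\sigma_j}(s)$. They may be taken along any sequence of $ab$ adjacent transpositions that moves all the $\sigma_j$ past all the $\pi_i$.
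\item[(I3)] The open cell in the geometric lemma embeds $\pi\otimes\sigma_s$ in the Jacquet module of $\sigma_s\times\pi$. After inverting $s$, this embedding has a unique equivariant retraction. Up to a non-zero constant, the retraction corresponds to $M_{\pi,\sigma}(s)$ under Frobenius reciprocity.
\end{enumerate}

\subsection{Hyperbolic restriction}

Let $\IC_\fp$ be the intersection cohomology complex of $\overline{\oo_\fp}$. Rescaling $V_\fn$ defines an action of $\C^\times$ on $E$, with fixed locus $E_0$ and attracting locus $E_0\oplus E_+$. Let $\Hyp$ denote restriction to the attracting locus, followed by direct image with proper supports to the fixed locus. No shift is included.

\begin{theorem}[{Droschl \cite{Dr26a}, see also \cite[Theorem 2.1]{Dr26b}}]\label{T:Dr}
The complex $\Hyp\IC_\fp$ is a direct sum of shifts of simple equivariant perverse sheaves. Let $m_j(\fp)$ be the multiplicity of $\IC_\fn\boxtimes\IC_\fm$ in $\pH^j(\Hyp\IC_\fp)$. Let $j_0$ be the largest $j$ such that $m_j(\fp)\ne0$ for some $\fp$. Then
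\[\Lambda(\fm,\fn)=j_0+\langle\fm,\fn\rangle,\]
and $I(\fm,\fn)$ is semisimple and contains $\Z(\fp)$ with multiplicity $m_{j_0}(\fp)$.
\end{theorem}

\subsection{Quiver Hecke algebras}\label{S:KLR}

A \emph{word} is a sequence $\bi=((i_1,a_1),\dots,(i_m,a_m))$ of colours $i_j\in[1,N]$ and sizes $a_j\ge1$. We write $k\bi$ for the word with all sizes multiplied by $k$. Let $V$ be a graded space whose dimension vector $\did$ is that of $\bi$, and let $G$ be its automorphism group. Let $\widetilde E_\bi$ be the variety of pairs consisting of an endomorphism $S$ of degree $1$ and an $S$-stable graded flag $0=V^0\subset\dots\subset V^m=V$, where $V^j/V^{j-1}$ has dimension $a_j$ and lies in degree $i_j$. Let $\cL_\bi$ be the direct image of the constant sheaf under the map that forgets the flag. Put
\[R=R_\did=\bigoplus_{\bi,\bj}\Ext^\bullet_G(\cL_\bi,\cL_\bj),\qquad \cP_\bi=H_G^\bullet(\widetilde E_\bi),\]
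and let $e_\bi\in R$ be the idempotent attached to $\bi$.

The ring $\cP_\bi$ consists of the polynomials in alphabets $X_1,\dots,X_m$ of sizes $a_1,\dots,a_m$ that are symmetric in each alphabet. For two alphabets put $\Res(A,B)=\prod_{a\in A,\,b\in B}(a-b)$. By \cite{VV} and \cite{Rou}, $R$ is Morita equivalent to the quiver Hecke algebra, which is the part of $R$ where all sizes are $1$. It acts faithfully on $\bigoplus_\bi\cP_\bi$, and it is generated by the $e_\bi$ and the following operators.
\begin{enumerate}
\item[(a)] Multiplication by an elementary symmetric polynomial $\mathrm{el}_j(X)$ in one alphabet $X$.
\item[(b)] Splitting an alphabet into two adjacent alphabets of the same colour. This is an inclusion of polynomial rings.
\item[(c)] Merging two adjacent alphabets of the same colour into one alphabet $X$. This is the map $f\mapsto\sum f(A,B)/\Res(A,B)$, where the sum is over the decompositions $X=A\sqcup B$ with the given sizes.
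\item[(d)] Exchanging two adjacent alphabets $A,B$ of different colours, and multiplying by $1$ or by $\Res(A,B)$. The choice depends only on the ordered pair of colours.
\end{enumerate}
A composite of such operators will be called a \emph{monomial}. A monomial $a$ raises the degree of polynomials by a fixed integer $\deg a$.

The simple graded $R$-modules $L_\fp$ are labelled by multisegments, and $e_\bi L_\fp$ is the multiplicity space of $\IC_\fp$ in $\cL_\bi$. Concatenation of words gives an embedding $R_\die\otimes R_\did\to R_{\die+\did}$. We write $e_{\die,\did}$ for the image of the unit and $\circ$ for induction along this embedding.

\begin{theorem}[\cite{BuK}, \cite{Lus89}, \cite{BrK}, \cite{Rou}]\label{T:dict}
There is an equivalence between the finite length representations with cuspidal support in $\{\rho\lvert\det\rvert^i:1\le i\le N\}$ and the finite-dimensional modules over the algebras $R_\did$ on which the operators \emph{(a)} with $j\ge1$ are nilpotent. It takes $\times$ to $\circ$ and $\Z(\fp)$ to $L_\fp$. If it takes $\sigma$ to $L$, then, up to rescaling $s$, it takes the family $\sigma_s$ to $L_s$. Here $L_s$ is $L[[s]]$ twisted by the translation of all variables by $s$.
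\end{theorem}

The Jacquet functor in (I3) is right adjoint to $\sigma\otimes\pi\mapsto\sigma\times\pi$. It therefore corresponds to multiplication by $e_{\die,\did}$.

For a multisegment $\fp$, let $\bi(\fp)$ be the word that lists, for $j=1,2,\dots$, the non-zero graded pieces of $\ker S_\fp^j/\ker S_\fp^{j-1}$ in order of increasing degree. Note that $\bi(k\fp)=k\,\bi(\fp)$.

\begin{lemma}\label{L:word}
Let $\bi=\bi(\fp)$. If $e_\bi L_\fq\neq0$, then $\fq\tle\fp$. The space $e_\bi L_\fp$ is a line, and $a\in e_\bi Re_\bi$ acts on it by the constant term of the polynomial $a\cdot1\in\cP_\bi$.
\end{lemma}
\begin{proof}
A stable flag for $\bi$ amounts to a graded flag $(K_j)$ with $SK_j\subseteq K_{j-1}$, in which $K_j$ has the dimension vector of $\ker S_\fp^j$. Then $K_j\subseteq\ker S^j$. So such a flag can exist only if $S$ has type $\tle\fp$, and there is exactly one if $S$ has type $\fp$. This proves the first assertion. It also shows that $\oo_\fp$ is open in the support of $\cL_\bi$, and that $e_\bi L_\fp$ is the one-dimensional stalk of $\cL_\bi$ at $S_\fp$. Restriction from $\cP_\bi$ to this stalk takes the constant term, and it commutes with $e_\bi Re_\bi$.
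\end{proof}

\section{Intertwining operators}\label{S:int}

\subsection{The case of clean pairs}

Part (1) and the first assertion of part (2) of the next proposition are due to Droschl \cite{Dr26a}. We reprove them, since they come out of the computation needed for the rest.

\begin{prop}\label{P:geo}
Let $\fm,\fn$ be multisegments.
\begin{enumerate}
\item We have $\Lambda(\fm,\fn)\le h(\fm,\fn)$.
\item If equality holds, then every constituent $\Z(\fp)$ of $I(\fm,\fn)$ satisfies $\fp\tge\fm*\fn$, and $\Z(\fm*\fn)$ occurs at most once.
\item If $(\fm,\fn)$ is clean, then equality holds and $\Z(\fm*\fn)$ occurs in $I(\fm,\fn)$.
\end{enumerate}
\end{prop}
\begin{proof}
We normalize vanishing cycles $\phi$ so that they preserve perverse sheaves. Recall that a perverse sheaf $P$ satisfies $H^i_c(Z,P)=0$ for every subvariety $Z$ and all $i>\dim Z$. This has the following consequence on an irreducible variety of dimension $n$.
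\begin{enumerate}
\item[($\ast$)] The map from $H^n_c(-,P)$ of a dense open subset to $H^n_c(-,P)$ of the whole variety is surjective. It is bijective if the complement has codimension at least $2$.
\end{enumerate}

\emph{Passage to a slice.} Let $\fg$ be the Lie algebra of endomorphisms of degree $0$ of $V_\fn\oplus V_\fm$, and let $\fg_0$ be its block diagonal part. Put $S_0=S_\fn\oplus S_\fm$. Choose a complement $X_0$ to $[\fg_0,S_0]$ in $E_0$. Then $X_0^*=Y$, and we put $n=\dim Y$. Choose a Zariski open neighbourhood $X_0'$ of $0$ in $X_0$ such that $S_0+X_0'$ is transversal to the orbits in $E_0$ and meets the closure of the orbit of $S_0$ only in $S_0$. Put $X=(S_0+X_0')\times E_+\times E_-$. Then
\begin{equation}\label{E:trans}
E=[\fg_0,S]+T_SX\qquad\text{for all }S\in X.
\end{equation}

Fix $\fp$. Let $\mathcal F$ be the restriction of $\IC_\fp$ to $X$, shifted so as to be perverse, and put $K=\Hyp\mathcal F$. By base change, $K$ is the correspondingly shifted restriction of $\Hyp\IC_\fp$ to the slice $X_0'$. On the slice, $\IC_\fn\boxtimes\IC_\fm$ becomes the skyscraper sheaf $\delta$ at $0$. The other simple equivariant perverse sheaves have their stalks at $0$ in negative degrees. Hence $\delta^{\oplus m_j(\fp)}$ is a direct summand of $\pH^jK$, and $m_j(\fp)=\dim\mathcal H^0(\pH^jK)_0$.

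Let $W_0$ be the pairing on $X_0'\times Y$, and put $\mu P=\phi_{W_0}(P\boxtimes\C_Y[n])$. This complex is supported on $\{0\}\times Y$, which we identify with $Y$. The functor $\mu$ is $t$-exact, and $\mu\delta=\C_Y[n]$. Dimensional reduction gives $R\Gamma_c(Y,\mu P)\cong P_0[-n]$, see \cite[Theorem A.1]{Dav}. Therefore $m_j(\fp)=\dim H^n_c(Y,\pH^j\mu K)$. Using the constant summands and ($\ast$), we obtain
\begin{equation}\label{E:mj}
m_j(\fp)\le\dim H^n_c(U,\pH^j\mu K),\qquad\text{with equality if $(\fm,\fn)$ is clean.}
\end{equation}

\emph{A perverse sheaf on $\cK$.} We write the points of $X\times Y\times E_-^*$ as pairs $(S,T)$, where
\[S=S_0+z_0+w+z_-,\qquad (z_0,w,z_-)\in X_0'\times E_+\times E_-,\]
and $T$ is upper triangular with blocks $T_y,\xi,T_x$. Put
\[W=\tr\big(T(S-S_0)\big)=W_0+\tr(\xi z_-),\qquad \cQ=\phi_W\big(\mathcal F\boxtimes\C[n+\dim E_-]\big).\]
Then $\cQ$ is perverse.

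At a point of the support of $\cQ$, the differential $dW$ lies in the singular support of $\mathcal F\boxtimes\C$, see \cite[\S8.6]{KS}. Differentiating in $T$ gives $z_0=0$ and $z_-=0$. Differentiating in $S$ shows that $T$ annihilates $T_S(\oo\cap X)$, where $\oo\subseteq\overline{\oo_\fp}$ is the orbit of $S$. By \eqref{E:trans},
\begin{equation}\label{E:tangent}
[\fg,S]=[\fg_0,S]+T_S(\oo\cap X).
\end{equation}
When $z_0$ and $z_-$ vanish, the diagonal blocks of $[S,T]$ vanish identically, so $T$ annihilates $[\fg_0,S]$. The condition on $T$ is therefore equivalent to $[S,T]=0$. Thus, over $U$, we may regard $\cQ$ as a perverse sheaf on $\cK$. It is supported on the locus where $S\in\overline{\oo_\fp}$.

Rescaling $V_\fn$ acts with weight $1$ on $E_+$ and $E_-^*$, and with weight $-1$ on $E_-$. It preserves $W$. Hyperbolic restriction commutes with the vanishing cycles of an invariant function, see \cite{Ric} and \cite[\S5.4]{Nak}. The support of $\cQ$ lies in the attracting locus $z_-=0$. Hence, over $U$,
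\[q_!\cQ\cong\phi_{W_0}\big(K\boxtimes\C[n-\dim E_-]\big)=\mu K[-\dim E_-].\]
The fibres of $q$ have dimension $\kappa$, so $q_!\cQ$ lies in perverse degrees $\le\kappa$. By \eqref{E:rank}, the restriction of $\mu K$ to $U$ lies in perverse degrees $\le j_1$, where $j_1=h(\fm,\fn)-\langle\fm,\fn\rangle$. Now \eqref{E:mj} and Theorem~\ref{T:Dr} give (1).

In the top degree we have $H^n_c(U,\pH^{j_1}\mu K)=H_c^{n+\kappa}(\cK,\cQ)$. Since $\dim\cK=n+\kappa$, we deduce from \eqref{E:mj} and ($\ast$) that
\begin{equation}\label{E:top}
m_{j_1}(\fp)\le\dim H_c^{n+\kappa}(\cK^\circ,\cQ),\qquad\text{with equality if $(\fm,\fn)$ is clean.}
\end{equation}
The right-hand side vanishes unless $\oo_{\fm*\fn}\subseteq\overline{\oo_\fp}$. This proves the first assertion of (2).

\emph{The case $\fp=\fm*\fn$.} Near $\cK^\circ$, the sheaf $\mathcal F\boxtimes\C$ is a shift of the constant sheaf on the manifold $(\oo_\fp\cap X)\times U\times E_-^*$. The identity \eqref{E:tangent} expresses the surjectivity of a map of vector bundles. So the calculation above shows that the critical scheme of $W$ on this manifold is cut out by $z_0=0$, $z_-=0$ and $[S,T]=0$. In other words, it is the scheme-theoretic preimage of $\oo_\fp$ in $\cK$. As $\cK$ is reduced and maps into $\overline{\oo_\fp}$, this preimage is the smooth open subscheme $\cK^\circ$.

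Thus $W$ is a Morse--Bott function near $\cK^\circ$. The restriction of $\cQ$ to $\cK^\circ$ is then a local system of rank one, shifted by $n+\kappa$. The right-hand side of \eqref{E:top} is at most $1$, and it equals $1$ if the local system is trivial. This completes the proof of (2).

If the pair is clean, then $U$ is the complement of a subvariety of codimension at least $2$ in a vector space. So $U$ and the vector bundle $\cK$ are simply connected. The same then holds for $\cK^\circ$. Hence $m_{j_1}(\fm*\fn)=1$, and (3) follows from Theorem~\ref{T:Dr}.
\end{proof}

\subsection{A congruence}

Fix $\fm,\fn$, with dimension vectors $\did,\die$. Put $R=R_{\die+\did}$ and $R_0=R_\die\otimes R_\did$. Let $\bi$ be the concatenation of $\bi(\fn)$ and $\bi(\fm)$, in this order.

A \emph{germ} for a word $\bj$ is a family of power series $f_Q\in\C[[x-Q]]$, indexed by the points $Q\in\{0,1\}^{\lvert\fm\rvert+\lvert\fn\rvert}$, such that the family is invariant under the permutations of each alphabet. The germs form the completion of $\cP_\bj$ at an ideal generated by polynomials symmetric in all variables. Hence $R$ acts on germs. Monomials preserve germs with integer coefficients, because a merge is a composite of divided difference operators.

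Let $P$ be the point whose first $\lvert\fn\rvert$ coordinates are $1$ and whose other coordinates are $0$. Let $1_P$ be the germ for $\bi$ that equals $1$ at $P$ and $0$ at the other points. For a monomial $a\in e_\bi Re_\bi$ put
\[c(a)=(a\,1_P)(P)\in\ZZ.\]
We regard $I(\fm,\fn)$ as an $R$-module by Theorem~\ref{T:dict}.

\begin{lemma}\label{L:coef}
The pole order $\Lambda=\Lambda(\fm,\fn)$ is the maximum of $-\deg a$ over the monomials $a\in e_\bi Re_\bi$ with $c(a)\ne0$.

For a word $\bj$, consider the matrix indexed by the monomials $a'\in e_\bi Re_\bj$ and $a\in e_\bj Re_\bi$ whose entry is $c(a'a)$ if $\deg(a'a)=-\Lambda$, and $0$ otherwise. Its rank is $\dim e_\bj I(\fm,\fn)$.
\end{lemma}
\begin{proof}
Put $L=(L_\fn)_s\boxtimes L_\fm$ and $\sV=(L_\fn)_s\circ L_\fm$. By (I3), the intertwining operator corresponds to the $R_0$-linear retraction
\[\pr\colon e_{\die,\did}\sV\longrightarrow L[s^{-1}].\]
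Let $v$ span the line $e_\bi(L_\fn\boxtimes L_\fm)$. For $a\in e_\bi Re_\bi$ define $\varphi(a)\in\C((s))$ by $\pr(av)=\varphi(a)v$. We claim that every monomial $a$ satisfies
\begin{equation}\label{E:phi}
\varphi(a)=c(a)\,s^{\deg a}.
\end{equation}

Extend scalars to $\C((s))$, and let $\widehat R$ be the completion of $R$ at the maximal ideal of the centre determined by the point $sP$. The completion of $\cP_\bi$ contains the idempotent $1_{sP}$ attached to this point. Consider the Mackey filtration of $e_{\die,\did}Re_{\die,\did}$, see \cite[Proposition 2.18]{KL}. Its first term is $R_0$. In each of the other subquotients, some variables of the first block are exchanged with variables of the second block. At $sP$ the two blocks take the distinct values $s$ and $0$, so these subquotients vanish after completing at $sP$ on both sides. It follows that $1_{sP}\widehat R\,1_{sP}$ is the completion of $e_\bi R_0e_\bi$ at $sP$, and that $\pr$ acts on $e_\bi\sV$ as $1_{sP}$.

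Both $\varphi(a)$ and $(a1_{sP})(sP)$ are continuous linear functions of $1_{sP}\,a\,1_{sP}$. They agree on $e_\bi R_0e_\bi$ by Lemma~\ref{L:word}, translated by $s$ in the first block. Hence they agree everywhere. Now \eqref{E:phi} follows by homogeneity.

The $R_0$-module $L/sL$ is simple. So $v$ generates $\sV$ over $R\otimes\C[[s]]$. For the same reason, an element $u\in L[s^{-1}]$ lies in $s^jL$ if and only if $e_\bi R_0u\subseteq s^j\C[[s]]v$. The pole order of $\pr$ is therefore the largest pole order of the values of $\varphi$. This is the first assertion.

By Frobenius reciprocity, the leading coefficient of the intertwining operator kills $u\in\sV/s\sV$ if and only if the leading coefficient of $\pr$ kills $e_{\die,\did}Ru$. By simplicity, this holds if and only if it kills $e_\bi Ru$. Taking $u=av$ with $a\in e_\bj Re_\bi$ and using \eqref{E:phi} gives the second assertion.
\end{proof}

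Let $p$ be a prime. For a monomial $a$, let $a^{[p]}$ be the monomial obtained as follows. Multiply the sizes of all alphabets by $p$, and replace each factor $\mathrm{el}_j(X)$ by the polynomial $\mathrm{el}_{pj}$ in the $p$-th powers of the variables of the enlarged alphabet. Inspection of (a)--(d) shows that
\[\deg a^{[p]}=p^2\deg a.\]
If $a\in e_\bi Re_\bi$, then $c(a^{[p]})$ is defined with respect to the pair $(p\fm,p\fn)$.

\begin{lemma}\label{L:frob}
For every monomial $a\in e_\bi Re_\bi$ we have $c(a^{[p]})\equiv c(a)\pmod p$.
\end{lemma}
\begin{proof}
We reduce integral germs modulo $p$ and adjoin a formal variable $t$. Put
\[\wp(x)=x^p-t^{p-1}x=\prod_{j\in\Fp}(x+jt).\]
This polynomial is additive, and $\wp(x+t)=\wp(x)$. For an alphabet $X$ put $\widetilde X=\{x+jt:x\in X,\ j\in\Fp\}$. Define $\tilde a$ in the same way as $a^{[p]}$, but with $\wp(x)$ in place of the $p$-th power of $x$. Then $\tilde a$ specializes to $a^{[p]}$ at $t=0$.

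Say that a germ $\tilde f$ for $p\bj$ \emph{covers} a germ $f$ for $\bj$ if $\tilde f$ is invariant under the simultaneous translation of all variables by $t$, and
\[\tilde f(\widetilde X_1,\dots,\widetilde X_m)=f\big(\wp(X_1)^p,\dots,\wp(X_m)^p\big).\]
The germ $1_P$ for $(p\fm,p\fn)$ covers the germ $1_P$ for $(\fm,\fn)$. We claim that if $\tilde f$ covers $f$ and $a$ is one of the operators (a)--(d), then $\tilde a\tilde f$ covers $af$.

Translation invariance is preserved in all four cases. The required identity is trivial for (b). For (a) and (d) it follows from
\[\mathrm{el}_{pj}\big(\wp(\widetilde X)\big)=\mathrm{el}_j\big(\wp(X)^p\big),\qquad \Res(\widetilde A,\widetilde B)=\Res\big(\wp(A)^p,\wp(B)^p\big).\]
For (c) we have to sum $\tilde f(A',B')/\Res(A',B')$ over the decompositions $\widetilde X=A'\sqcup B'$. The denominators are non-zero, as the elements of $\widetilde X$ are distinct. Translation by $t$ preserves each alphabet $\widetilde X_i$. It permutes the decompositions and does not change the value of the summand. So the orbits of size $p$ contribute $0$. The fixed decompositions are those of the form $\widetilde A\sqcup\widetilde B$ with $X=A\sqcup B$, and they give exactly the sum defining $af$. This proves the claim.

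By induction, $\tilde a1_P$ covers $a1_P$ for every monomial $a$. It remains to set $t=0$ and evaluate at $P$.
\end{proof}

\begin{prop}\label{P:upper}
For all $\fm,\fn$ we have $\Lambda(\fm,\fn)\le\hb(\fm,\fn)$. If equality holds, then every constituent $\Z(\fp)$ of $I(\fm,\fn)$ satisfies $\fp\tge\fm\st\fn$, and $\Z(\fm\st\fn)$ occurs at most once.
\end{prop}
\begin{proof}
Let $p$ be a prime so large that $(p\fm,p\fn)$ is stable and that $p$ divides none of the finitely many non-zero integers used below. Choose a monomial $a$ of degree $-\Lambda(\fm,\fn)$ with $c(a)\neq0$. By Lemma~\ref{L:frob}, $c(a^{[p]})\neq0$. Lemma~\ref{L:coef} and Proposition~\ref{P:geo}(1) give
\[p^2\Lambda(\fm,\fn)\le\Lambda(p\fm,p\fn)\le h(p\fm,p\fn)=p^2\,\hb(\fm,\fn).\]

Assume that equality holds throughout. Applying Lemma~\ref{L:frob} to a non-zero minor of maximal size of the matrix in Lemma~\ref{L:coef}, we find that
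\[\dim e_{p\bj}I(p\fm,p\fn)\ge\dim e_\bj I(\fm,\fn)\qquad\text{for every word }\bj.\]
Let $\Z(\fp)$ be a constituent of $I(\fm,\fn)$, and take $\bj=\bi(\fp)$. Then some constituent $L_\fq$ of $I(p\fm,p\fn)$ satisfies $e_{p\bj}L_\fq\neq0$. By Proposition~\ref{P:geo}(2) and Lemma~\ref{L:word}, every such $\fq$ satisfies
\[p\,(\fm\st\fn)\tle\fq\tle p\,\fp.\]
Hence $\fp\tge\fm\st\fn$. If $\fp=\fm\st\fn$, then necessarily $\fq=p\fp$, and this constituent occurs at most once. So $\dim e_\bj I(\fm,\fn)\le1$.
\end{proof}

\subsection{Proof of the main theorem}

By a \emph{lattice} we mean a product of families $\tau_s$ and $\tau\otimes\C[[s]]$, where the representations $\tau$ have finite length. Let $A\colon\sV\to\sV'$ be a morphism of lattices, and let $\omega$ be an irreducible representation. We define $\ord_\omega(A)$ as the supremum of the integers $j\ge0$ such that $\omega$ is not a subquotient of the image of $\sV$ in $\sV'/s^j\sV'$.

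\begin{lemma}\label{L:ord}
\begin{enumerate}
\item We have $\ord_\omega(A'A)\ge\ord_\omega(A)+\ord_\omega(A')$.
\item Let $\Z(\fm')$ and $\Z(\fn')$ be subquotients of representations $\tilde\pi$ and $\tilde\sigma$ of finite length. Assume that $A=s^nM_{\tilde\pi,\tilde\sigma}(s)$ has no pole. Then for every constituent $\omega$ of $I(\fm',\fn')$,
\[0\le\ord_\omega(A)\le n-\Lambda(\fm',\fn').\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A'\colon\sV'\to\sV''$, and let $j\le\ord_\omega(A)$ and $j'\le\ord_\omega(A')$. Put
\[\sV_1=A^{-1}(s^j\sV'),\qquad \sV_1'=A'^{-1}(s^{j'}\sV''),\qquad \sV_2=A^{-1}(s^j\sV_1').\]
Then $A'A(\sV_2)\subseteq s^{j+j'}\sV''$, and $s^{-j}A$ embeds $\sV_1/\sV_2$ in $\sV'/\sV_1'$. Neither $\sV/\sV_1$ nor $\sV'/\sV_1'$ has $\omega$ as a subquotient, so $\sV/\sV_2$ does not either. This proves (1).

By (I1), $A$ induces the operator $s^nM_{\Z(\fm'),\Z(\fn')}(s)$ on subquotient lattices. So this operator has no pole. The sublattices involved are saturated, so its image modulo $s^j$ is a subquotient of the image of $A$ modulo $s^j$. For $j=n-\Lambda(\fm',\fn')+1$, its image is isomorphic to $I(\fm',\fn')$. This proves (2).
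\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Write $\pi=\Z(\fm)$, $\sigma=\Z(\fn)$, $\Lambda=\Lambda(\fm,\fn)$, $\hb=\hb(\fm,\fn)$ and $\ell_0=\ell(\fm\st\fn)$. Put $\gamma=\lvert\fm\rvert+\lvert\fn\rvert+1$. Let $0<\epsilon<\frac12$, and choose $k$ and $(\fm',\fn')=(k\fm+\fa,k\fn+\fb)$ as in Corollary~\ref{C:approx}. By Proposition~\ref{P:geo}(3), we have $\Lambda(\fm',\fn')\ge k^2\hb$, and $\omega=\Z(\fm'*\fn')$ is a constituent of $I(\fm',\fn')$.

The representations $\Z(\fm')$ and $\Z(\fn')$ are subquotients of
\[\tilde\pi=\pi^{\times k}\times\Z(\fa)\qquad\text{and}\qquad\tilde\sigma=\Z(\fb)\times\sigma^{\times k}.\]
By (I2), the operator $A=s^nM_{\tilde\pi,\tilde\sigma}(s)$ has no pole for
\[n=k^2\Lambda+k\Lambda(\fa,\fn)+k\Lambda(\fm,\fb)+\Lambda(\fa,\fb).\]
Since $\Lambda(\fp,\fq)\le h(\fp,\fq)\le\lvert\fp\rvert\lvert\fq\rvert$, we have $n\le k^2(\Lambda+\gamma\epsilon)$. Lemma~\ref{L:ord}(2) gives
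\[0\le\ord_\omega(A)\le k^2(\Lambda-\hb+\gamma\epsilon).\]
As $\epsilon$ is arbitrary, $\Lambda\ge\hb$. Together with Proposition~\ref{P:upper}, this proves (3). It also shows that
\begin{equation}\label{E:small}
\ord_\omega(A)\le\gamma\epsilon k^2.
\end{equation}

By Proposition~\ref{P:upper} and the semisimplicity of $I=I(\fm,\fn)$, it remains to show that $\Z(\fm\st\fn)$ occurs in $I$. Assume that it does not. By Proposition~\ref{P:upper}, every constituent $\Z(\fp)$ of $I$ then satisfies $\ell(\fp)\ge\ell_0+1$.

Put $\sV=\sigma_s\times\pi$, $\sV'=\pi\times\sigma_s$ and $J=s^\Lambda M_{\pi,\sigma}(s)\colon\sV\to\sV'$. For $1\le j\le k$, let $A_j$ be the operator on
\[\Z(\fb)_s\times\sigma_s^{\times(k-j)}\times\sV^{\times j}\times\pi^{\times(k-j)}\times\Z(\fa)\]
that applies $J$ to each of the $j$ factors $\sV$. Regrouping the factors shows that the target of $A_j$ is the source of $A_{j+1}$. By (I2), we have $A=A'A_k\cdots A_1$ for some morphism of lattices $A'$. Put $d=\lfloor k/(4\ell_0+4)\rfloor$. We claim that
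\begin{equation}\label{E:round}
\ord_\omega(A_j)\ge d\qquad\text{for }k-d<j\le k.
\end{equation}

Let $\sV_1=J^{-1}(s\sV')$, so that $\sV/\sV_1\cong I$. In the source of $A_j$, let $\sF^i$ be the sum of all the submodules obtained by replacing $i$ of the factors $\sV$ by $\sV_1$. The restriction of $A_j$ to $\sF^d$ is divisible by $s^d$. So the image of $A_j$ modulo $s^d$ is a quotient of $\sF^0/\sF^d$.

For $i<d$, the module $\sF^i/\sF^{i+1}$ is a quotient of a direct sum of products of representations of finite length. In each of these products, $j-i\ge k-2d$ of the factors are equal to $I$. By \eqref{E:zel} and the non-negativity of $\ell$, every irreducible subquotient $\Z(\fq)$ of $\sF^0/\sF^d$ satisfies
\[\ell(\fq)\ge(k-2d)(\ell_0+1)\ge k\big(\ell_0+\tfrac12\big)>k(\ell_0+\epsilon)\ge\ell(\fm'*\fn').\]
So $\omega$ is not among these subquotients, which proves \eqref{E:round}.

By Lemma~\ref{L:ord}(1) we get $\ord_\omega(A)\ge d^2$. If $\epsilon$ is chosen with $\gamma\epsilon<(4\ell_0+4)^{-2}$ and $k$ is then chosen large, this contradicts \eqref{E:small}. This proves (1) and (2).
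\end{proof}

Corollary~\ref{C:main} follows from Theorem~\ref{T:main} and Proposition~\ref{P:stab}.

\subsection{Consequences}

\begin{corollary}
If $\Z(\fm)\times\Z(\fn)$ has an irreducible socle, then
\[\soc\big(\Z(\fm)\times\Z(\fn)\big)\cong\Z(\fm\st\fn).\]
\end{corollary}

The hypothesis holds in particular if one of the two factors is $\square$-irreducible, see \cite{KKKO} and \cite[\S2]{LM18}. The next statement shows that stability is exactly the condition under which the intertwining operator behaves as the two conjectures suggest.

\begin{corollary}
A pair $(\fm,\fn)$ is stable if and only if $\Lambda(\fm,\fn)=h(\fm,\fn)$ and $\Z(\fm*\fn)$ occurs in $I(\fm,\fn)$. In particular, clean pairs are stable, and so are all pairs for which $C(\fm)$ or $C(\fn)$ is rigid.
\end{corollary}
\begin{proof}
A stable pair has the two properties by Theorem~\ref{T:main}. Conversely, the first property gives $h(\fm,\fn)=\hb(\fm,\fn)$. Lemma~\ref{L:sum}, applied to a large number of copies of $(\fm,\fn)$, then shows that $\fm\st\fn\tge\fm*\fn$. The second property and Theorem~\ref{T:main}(2) give the opposite inequality. The last assertion follows from Proposition~\ref{P:geo}(3) and \cite[Theorem 1]{Dr26b}. For rigid $C(\fn)$ one first passes to dual modules, which exchanges the two members of the pair and preserves stability.
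\end{proof}

\begin{rem}
The image $I(\fm,\fn)$ can have further constituents. Let $\fm=[4,5]+[2,4]+[3,3]+[1,2]$ be Leclerc's multisegment, see \cite{Lec} and \cite[\S4]{Dr25}. Generic extensions between two members of $C(\fm)$ split, so $\fm\st\fm=2\fm$. The image $I(\fm,\fm)$ is the whole of
\[\Z(\fm)\times\Z(\fm)=\Z(2\fm)\oplus\Z\big([1,4]+[2,5]+[1,2]+[2,3]+[3,4]+[4,5]\big).\]
As Theorem~\ref{T:main}(2) requires, the second multisegment is $\tge2\fm$.
\end{rem}

\end{document}
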